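# A short proof of the Laurence–Robert limit theorems for the four-species chain network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laurence and Robert studied a four-species reaction network started with order $N$ molecules of the second species. They found a discontinuous AIMD (additive increase, multiplicative decrease) limit on the time scale $1$, and a deterministic quadratic decay on the time scale $\sqrt N$. We derive both results, and the limit of the occupation measure, from one linear equation. This equation shows that $X_4^2/(X_2+X_4)$ follows a shot-noise process that does not depend on $N$. The quadratic decay then follows from the ergodic theorem for that process.

## 1. Introduction

### The result

Fix $\kappa_0,\dots,\kappa_5>0$. With mass-action kinetics, the network
$$\emptyset\to S_1\to S_1+S_2\to S_2+S_3\to S_3+S_4\to S_4\to\emptyset$$
is the Markov chain $X$ on $\mathbb N^4$ with the following jumps $\zeta_r$ and rates $\lambda_r$.

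| $r$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| $\zeta_r$ | $e_1$ | $e_2$ | $e_3-e_1$ | $e_4-e_2$ | $-e_3$ | $-e_4$ |
| $\lambda_r(x)$ | $\kappa_0$ | $\kappa_1x_1$ | $\kappa_2x_1x_2$ | $\kappa_3x_2x_3$ | $\kappa_4x_3x_4$ | $\kappa_5x_4$ |

The initial state is deterministic and depends on a parameter $N\to\infty$, which we omit from the notation. We assume that, for a fixed integer $k_0\ge0$,
$$X_1(0)+X_3(0)=k_0,\qquad X_2(0)/N\to y>0,\qquad X_4(0)/\sqrt N\to v\ge0 .$$
Put
$$c=\frac{2\kappa_3}{\kappa_4},\qquad \mu=2\kappa_5,\qquad a=\frac{\kappa_0}{\mu},\qquad g=\frac{v^2}{cy},$$
$$t_\infty=\frac1{\kappa_5}\sqrt{\frac{2\kappa_4y}{\kappa_3}}\;\frac{\Gamma(a)}{\Gamma(a+1/2)},\qquad u(t)=y\Big(1-\frac t{t_\infty}\Big)_+^2 .$$
Let $\gamma$ be a Gamma variable with shape $a$ and scale $1$.

Let $J$ be a compound Poisson process with rate $\kappa_0$ and Exp(1) jumps, started from a sum of $k_0$ further independent Exp(1) variables. Define the shot noise $G$ and the process $V$ by
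$$G_t=g+J_t-\mu\int_0^tG_s\,ds,\qquad V_t=\sqrt{cy\,G_t}. \tag{1}$$
Then $V$ is the AIMD process of [LR], with generator
$$f\mapsto-\kappa_5xf'(x)+\kappa_0\int_0^\infty\Big(f\big(\sqrt{x^2+cys}\big)-f(x)\Big)e^{-s}\,ds .$$
For $t<0$ set $X(t)=X(0)$ and $V_t=v$. Thus $V$ jumps at time $0$ exactly when $k_0\ge1$.

**Theorem.** *Let $T>0$ and $N\to\infty$.*

**(A) Quadratic decay.** *In probability,*
$$\sup_{0\le t\le T}\Big|\frac{X_2(\sqrt N\,t)}N-u(t)\Big|\to0 .$$

**(B) Occupation measure.** *For every bounded continuous $F$, in probability,*
$$\int_0^{t_\infty}F\Big(t,\frac{X_4(\sqrt N\,t)}{\sqrt N}\Big)dt\to\int_0^{t_\infty}\mathbb E\,F\big(t,\sqrt{c\,u(t)\gamma}\big)\,dt .$$

**(C) AIMD limit.** *The process $(X_2/N,\,X_4/\sqrt N)$ converges in distribution to $(y,V)$ in the $S$ topology on $[0,T]$. It also converges in the $M_1$ topology on $[t_0,T]$ for every $t_0<T$, where we require $t_0\neq0$ if $k_0\ge1$.*

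### Previous work

These limits are due to Laurence and Robert [LR]. Part (A) for $T<t_\infty$ is their Theorem 24 combined with Proposition 27. Part (B), for an auxiliary process without $S_1$, is their Theorem 26. Part (C) is their Proposition 16.

Their proof of (A) passes to the auxiliary process and removes, by a time change, the periods when $S_3$ is absent. It then proves an averaging principle for a particle system with catastrophes, using tightness of occupation measures and the invariant law of a second AIMD process. Periods with several $S_3$ molecules are estimated separately. Finally the time change is inverted, and the transfer to $X$ is sketched. Their proof of (C) is a separate analysis of successive bursts.

Szymanski and Wunderlich [SW] recently obtained the $M_1$ tightness of $X_4/\sqrt N$ on the normal time scale from a new Aldous-type criterion. I know of no proof of (A) or (B) other than that of [LR].

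Two details of the statements in [LR] need comment.

* The formula for $t_\infty$ in their introduction differs from the one in their Proposition 23. Our proof confirms the latter.
* Their $M_1$ statement has $X_3(0)=1$, while its proof starts with no $S_3$ present. We cover both cases. For $k_0\ge1$ the left endpoint $t_0=0$ must be excluded, because $M_1$ convergence implies convergence at the endpoints, whereas $X_4(0)/\sqrt N\to v<V_0$.

### What is new

The main contribution is the proof. A single estimate for the original chain, Proposition 4, gives all three parts. It needs no auxiliary network, decomposition into bursts, second AIMD process, tightness argument or identification of limit points. It also gives slightly more: (A) holds through and beyond $t_\infty$, (B) holds for $X$ itself, and $k_0$ is arbitrary.

The idea is as follows. Let $z=x_4^2/(c(x_2+x_4))$. Up to small errors, $z$ decays at rate $\mu$ and is fed at exactly the rate of reaction 4. Each molecule entering through reaction 0 soon leaves through reaction 4, after consuming an Exp(1) amount of that reaction's integrated rate. So this integrated rate is nearly $J$, and $z$ nearly solves the linear equation (1).

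Some ingredients have precedents. Laurence and Robert square the *limit* process to compute its invariant law, and they use an exponential clock to describe a single burst [LR, Propositions 11 and 13]. We do both before taking the limit, for all bursts at once. Residual Poisson clocks are familiar from the next reaction method [A]. Adding one to $z$ is a pathwise form of the perturbed test function method [PSV].

## 2. The coupling

We use Kurtz's representation [EK, Chapter 6, Theorem 4.1]. For independent unit Poisson processes $Y_0,\dots,Y_5$, the chain is the unique solution of
$$X(t)=X(0)+\sum_r\zeta_r\,Y_r\Big(\int_0^t\lambda_r(X(s))\,ds\Big). \tag{2}$$
We use the same $Y_r$ for every $N$.

For a function $f$ of the state, write $f_t=f(X(t))$ and
$$\Delta_rf=f(\cdot+\zeta_r)-f,\qquad Lf=\sum_r\lambda_r\Delta_rf,\qquad Qf=\sum_r\lambda_r(\Delta_rf)^2,$$
where terms with $\lambda_r=0$ are omitted. We use the functions
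$$k=x_1+x_3,\qquad m=x_2+x_4,\qquad h=\kappa_4x_3x_4,\qquad \rho=\frac{x_4}m,\qquad z=\frac{x_4^2}{cm},$$
with $\rho=z=0$ when $m=0$. Note that $z_0\to g$.

Let $A_t=k_0+Y_0(\kappa_0t)$. Only reactions 0 and 1 increase the total number of molecules, and $X_1\le A_t$ on $[0,t]$. On $[0,t]$ this total is therefore at most $|X(0)|_1+A_t+Y_1(\kappa_1tA_t)$, which has all moments. Hence there is no explosion. Moreover, for $f$ of polynomial growth,
$$M^f_t=f_t-f_0-\int_0^t(Lf)_s\,ds$$
is a square-integrable martingale with bracket $\int_0^t(Qf)_s\,ds$ (Dynkin's formula).

Let $P_1<P_2<\cdots$ be the jump times of $Y_4$, let $P_0=0$, and set
$$H_t=\int_0^th_s\,ds,\qquad J_t=P_{A_t},\qquad R_t=J_t-H_t .$$
This $J$ has the law described in Section 1 and does not depend on $N$. We define $G$ and $V$ from it by (1).

**Lemma 1.** *We have $R_t\ge0$ and $\mathbb E[R_t\mid X(s),\,s\le t]=k_t$.*

*Proof.* By (2), $k_s=A_s-Y_4(H_s)$. If $s\le t$ and $H_s\ge J_t$, then $Y_4(H_s)\ge A_t\ge A_s$, so $k_s=0$ and $h_s=0$. Thus, on $[0,t]$, the continuous nondecreasing function $H$ stops if it reaches the level $J_t$. This proves $R_t\ge0$.

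Next, $J_t=P_{Y_4(H_t)+k_t}$. So $R_t$ is the distance from $H_t$ to the $k_t$-th subsequent jump of $Y_4$, and it is $0$ if $k_t=0$.

Let $\mathcal G_\ell$ be generated by $(Y_r)_{r\ne4}$ and $Y_4|_{[0,\ell]}$. By uniqueness in (2), replacing $Y_4$ by $Y_4(\cdot\wedge\ell)$ changes neither the event $\{H_t\le\ell\}$ nor, on that event, the path $X|_{[0,t]}$. Hence $H_t$ is a $(\mathcal G_\ell)$-stopping time and $X|_{[0,t]}$ is $\mathcal G_{H_t}$-measurable. By the strong Markov property of $Y_4$, conditionally on $\mathcal G_{H_t}$ the variable $R_t$ is a sum of $k_t$ independent Exp(1) variables. ∎

## 3. The main estimate

Set
$$\eta=N^{-1/8},\qquad \mathcal C=\{x:\ x_4+1\le\eta m\},\qquad \tau=\inf\{t\ge0:X(t)\notin\mathcal C\}.$$
From now on $N$ is large, so that $\eta\le1/2$ and $X(0)\in\mathcal C$. On $\mathcal C$,
$$\rho+\frac1m\le\eta,\qquad x_2=(1-\rho)m\ge\frac m2\ge\frac1{2\eta}. \tag{3}$$
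A jump raises $\rho$ by at most $1/m$, so $\rho_t\le\eta$ for all $t\le\tau$, including $t=\tau$.

Constants $C$ and $O(\cdot)$ do not depend on $N$, $t$ or $x$. For a process $f$ write
$$I_t[f]=\mathbb E\int_0^{t\wedge\tau}f_s\,ds .$$
All errors will be bounded by the single function
$$\varepsilon=k+\eta\,(1+h+z).$$

**Lemma 2.** *Let $\beta=\kappa_5\sqrt c/2$. On $\mathcal C$,*
$$Lz=h-\mu z+O(\varepsilon),\qquad L\sqrt m=-\beta\sqrt z+O(\varepsilon),\qquad Qz+Q\sqrt m=O(\varepsilon).$$

*Proof.* Only reactions 1, 3 and 5 change $z$, and
$$c\Delta_1z=-\frac{x_4^2}{m(m+1)},\qquad c\Delta_3z=2\rho+\frac1m,\qquad c\Delta_5z=-2\rho+\frac1m+\frac{(x_4-1)^2}{m(m-1)} .$$
The two fractions with squared numerators lie in $[0,\rho^2]$, since $x_4\ge1$ whenever reaction 5 can fire. Using $x_2=(1-\rho)m$ and $x_4\rho=cz$, we get
$$\lambda_1\Delta_1z=O(x_1),\qquad \lambda_3\Delta_3z=(1-\rho)\Big(h+\frac{\kappa_4x_3}2\Big),\qquad \lambda_5\Delta_5z=-\mu z+O(\rho+\rho z).$$
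Summing gives the formula for $Lz$. Every jump of $z$ is $O(\eta)$, so $Qz\le C\eta\sum_r|\lambda_r\Delta_rz|=O(\varepsilon)$.

Only reactions 1 and 5 change $m$. We have $0\le\Delta_1\sqrt m\le1$ and $\Delta_5\sqrt m=-1/(2\sqrt m)+O(m^{-3/2})$. Hence
$$L\sqrt m=-\frac{\kappa_5x_4}{2\sqrt m}+O(x_1+\rho),\qquad Q\sqrt m=O(x_1+\rho).$$
Finally, $x_4/\sqrt m=\sqrt{cz}$. ∎

The next lemma says that the errors are small on average, and that $X$ leaves $\mathcal C$ only when $m$ is already small.

**Lemma 3.** *For all $t\ge0$,*
$$I_t[\varepsilon]+I_t[R]\le C\eta(1+t),\qquad \mathbb E[m_\tau;\ \tau\le t]\le C\eta^{-2}(1+t).$$

*Proof.* Apply Dynkin's formula at $t\wedge\tau$ to the nonnegative functions $k$, $x_1$, $\rho$ and $z$, in this order.

1. Since $Lk=\kappa_0-h$, we have $I_t[h]\le k_0+\kappa_0t$.

2. By (3), $Lx_1=\kappa_0-\kappa_2x_1x_2\le\kappa_0-\kappa_2x_1/(2\eta)$ on $\mathcal C$. So $I_t[x_1]\le C\eta(1+t)$.

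3. Reaction 3 raises $\rho$ by $1/m$, and reactions 1 and 5 lower it by at most $1/m$. So $L\rho\ge\kappa_3x_3/2-\kappa_1x_1-\kappa_5\eta$ on $\mathcal C$. As $\rho_{t\wedge\tau}\le\eta$, step 2 gives $I_t[x_3]\le C\eta(1+t)$.

4. For large $N$, Lemma 2 gives $Lz\le C(1+h+k)-\mu z/2$ on $\mathcal C$. By steps 1–3,
$$\mathbb Ez_{t\wedge\tau}+\frac\mu2I_t[z]\le C(1+t).$$

Together these bound $I_t[\varepsilon]$, and $I_t[R]=I_t[k]$ by Lemma 1.

At time $\tau$ we have $m\ge1$ and $\eta^2m^2<(x_4+1)^2\le2czm+2$. Thus $\eta^2m_\tau\le2cz_\tau+2$, and step 4 gives the second bound. ∎

**Proposition 4.** *Let $\delta_N=|z_0-g|+\sqrt\eta$, which tends to $0$. For all $t\ge0$,*
$$\mathbb E\sup_{0\le s\le t\wedge\tau}|z_s+R_s-G_s|\;+\;I_t\big[|z-G|\big]\;\le\;C\delta_N(1+t).$$

*Proof.* Put $b_s=\mu R_s+(Lz-h+\mu z)_s$ and
$$U_t=z_0-g+\int_0^{t\wedge\tau}b_s\,ds+M^z_{t\wedge\tau}.$$
By Lemmas 2 and 3,
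$$I_t[|b|]+I_t[Qz]\le C\eta(1+t). \tag{4}$$

Let $D=z+R-G$. Insert Dynkin's formula for $z$, the definition $R=J-H$, and equation (1). Both $H$ and $J$ cancel, leaving
$$D_t=U_t-\mu\int_0^tD_s\,ds\qquad(t\le\tau).$$
Redefine $D$ after $\tau$ so that this equation holds for all $t\geq0$. Its solution is
$$D_t=U_t-\mu\int_0^te^{-\mu(t-s)}U_s\,ds=e^{-\mu t}U_0+\int_{(0,t]}e^{-\mu(t-s)}\,dU_s .$$

The first expression gives $\sup_{s\le t}|D_s|\le2\sup_{s\le t}|U_s|$. With (4) and Doob's inequality, this bounds the first term in the proposition.

In the second expression, the martingale contributes $K_t=\int_0^{t\wedge\tau}e^{-\mu(t-s)}dM^z_s$. The Itô isometry and Fubini's theorem give $\mathbb E\int_0^tK_s^2\,ds\le I_t[Qz]/(2\mu)$. By Fubini and Cauchy–Schwarz,
$$\mathbb E\int_0^t|D_s|\,ds\le\frac{|z_0-g|+I_t[|b|]}\mu+\Big(\frac{t\,I_t[Qz]}{2\mu}\Big)^{1/2}\le C\delta_N(1+t).$$
Up to time $\tau$ we have $|z-G|\le|D|+R$, and Lemma 3 bounds $I_t[R]$. ∎

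We also need a classical property of shot noise.

**Lemma 5.** *Almost surely, $t^{-1}\int_0^tf(G_s)\,ds\to\mathbb Ef(\gamma)$ as $t\to\infty$, for $f(x)=\sqrt x$ and for all bounded continuous $f$.*

*Proof.* Extend the times $s_i>0$ and sizes $\xi_i$ of the jumps of $J$ to a stationary marked Poisson process on $\mathbb R$. Such a process is ergodic under time shifts. Hence $G^*_t=\sum_{s_i\le t}\xi_ie^{-\mu(t-s_i)}$ is stationary and ergodic. By the Poisson exponential formula,
$$\mathbb Ee^{-\theta G_0^*}=\exp\Big(-\kappa_0\int_0^\infty\frac{\theta e^{-\mu s}}{1+\theta e^{-\mu s}}\,ds\Big)=(1+\theta)^{-a},$$
so $G_0^*$ has the law of $\gamma$.

Also $G_t-G_t^*=e^{-\mu t}(G_0-G_0^*)\to0$. Birkhoff's theorem therefore gives the claim for the uniformly continuous functions $\sqrt x$ and $e^{-\theta x}$, $\theta\in\mathbb Q_+$. The continuity theorem for Laplace transforms extends it to all bounded continuous $f$. ∎

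## 4. Proof of the theorem

Write $n=\sqrt N$ and $\sigma=\tau/n$.

### Part (A)

We may assume $T>t_\infty$. Dynkin's formula for $\sqrt m$, Lemmas 2 and 3, and Doob's inequality give
$$\mathbb E\sup_{0\le t\le nT\wedge\tau}\Big|\sqrt{m_t}-\sqrt{m_0}+\beta\int_0^t\sqrt{z_s}\,ds\Big|\le C\sqrt\eta\,(1+nT)=o(n).$$
Since $|\sqrt z-\sqrt G|^2\le|z-G|$, Cauchy–Schwarz and Proposition 4 give
$$I_{nT}\big[|\sqrt z-\sqrt G|\big]\le\big(nT\,I_{nT}[|z-G|]\big)^{1/2}=o(n).$$
By Lemma 5, almost surely $n^{-1}\int_0^{nt}\sqrt{G_s}\,ds\to t\,\mathbb E\sqrt\gamma$. The convergence is uniform on $[0,T]$ by monotonicity. Finally,
$$\beta\,\mathbb E\sqrt\gamma=\beta\,\frac{\Gamma(a+1/2)}{\Gamma(a)}=\frac{\sqrt y}{t_\infty}.$$
Combining these facts,
$$\sup_{0\le t\le T\wedge\sigma}\Big|\sqrt{m_{nt}/N}-\sqrt y\,\Big(1-\frac t{t_\infty}\Big)\Big|\to0\quad\text{in probability}. \tag{5}$$

Because $1-T/t_\infty<0$, (5) forces $\mathbb P(\sigma\le T)\to1$. By Lemma 3,
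$$\mathbb E[m_\tau/N;\ \sigma\le T]\le C(1+T)N^{-1/4}. \tag{6}$$
Taking $t=\sigma$ in (5) now shows that
$$\sigma\to t_\infty\quad\text{in probability}. \tag{7}$$
Up to time $\tau$ we have $(1-\eta)m\le X_2\le m$. So (5) proves (A) on $[0,T\wedge\sigma]$.

It remains to treat $[\sigma,T]$, where $u\le u(\sigma)\to0$ in probability. The quantity $\max(X_2,1)$ increases only when reaction 1 fires with $X_2\ge1$. This happens at rate at most $\kappa_1X_1X_2$. Dynkin's formula for $x_1$, without stopping, gives
$$\kappa_2\,\mathbb E\int_0^{nT}X_1(s)X_2(s)\,ds\le k_0+\kappa_0nT=o(N).$$
Together with (6), this shows that $\sup_{\tau\le t\le nT}X_2(t)/N\to0$ in probability. ∎

### Part (B)

By Proposition 4, (5) and (7),
$$\int_0^{t_\infty}\min\big(1,\ |z_{nt}-G_{nt}|+|m_{nt}/N-u(t)|\big)\,dt\to0$$
in probability. Every subsequence has a further subsequence along which this holds almost surely. Fix an outcome for which this convergence and Lemma 5 both hold.

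Regard $t$ as a uniform random variable on $[0,t_\infty]$. Lemma 5, applied on the intervals $[0,ns]$ for $0<s\le t_\infty$, shows that $(t,G_{nt})$ converges in law to $(t,\gamma)$, with $\gamma$ independent of $t$. Now
$$X_4(nt)/n=\sqrt{c\,z_{nt}\,m_{nt}/N}.$$
By Slutsky's lemma, $(t,X_4(nt)/n)$ converges in law to $(t,\sqrt{c\,u(t)\gamma})$. This is (B). ∎

### Part (C)

Put $w_t=g-\mu\int_0^tG_s\,ds$ and $\phi(x)=\sqrt{cy\,x_+}$. For $t<0$ set $w_t=g$ and $H_t=J_t=0$. Then
$$V=\phi(w+J),$$
and $G-R=w+H$ for $t\ge0$. The paths $w$ and $J$ do not depend on $N$, and $0\le H\le J$.

By (7), $\mathbb P(\tau>T)\to1$. By (5), $m/N\to y$ uniformly on $[0,T]$ in probability. Since $X_4/n=\sqrt{czm/N}$, Proposition 4 and Lemma 3 give
$$\sup_{t\le T}\Big(\Big|\frac{X_2(t)}N-y\Big|+\Big|\frac{X_4(t)}n-\phi(w_t+H_t)\Big|\Big)+\int_0^TR_t\,dt\to0 \tag{8}$$
in probability. As before, pass to a subsequence along which (8) holds almost surely. It suffices to prove almost sure convergence along it in both topologies.

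Suppose $t\in(0,T]$ is not a jump time of $J$. Then $R=J-H$ is nonincreasing on some interval $[t-\theta,t]\subset[0,T]$, with $\theta>0$ independent of $N$. So $0\le R_t\le\theta^{-1}\int_0^TR_s\,ds\to0$. Also $H_t=J_t=0$ for $t<0$, and for $t=0$ if $k_0=0$. Hence
$$H_t\to J_t\quad\text{at every continuity point } t\le T\text{ of }J. \tag{9}$$
Almost surely these points include $t_0$ and $T$.

**The $M_1$ topology.** Convergence in $M_1$ means that the completed graphs have continuous, order-preserving parametrizations whose uniform distance tends to $0$. For monotone functions, it follows from pointwise convergence on a dense set containing both endpoints [W, Corollary 12.5.1]. So (9) gives $H\to J$ in $M_1$ on $[t_0,T]$.

The map $(t,x)\mapsto(t,y,\phi(w_t+x))$ is nondecreasing in $x$ and uniformly continuous on compact sets. It therefore sends close parametrizations of $H$ and $J$ to close parametrizations of $(y,\phi(w+H))$ and $(y,V)$. The $M_1$ distance is at most the uniform distance, so (8) gives the claim.

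**The $S$ topology.** Convergence in $S$ is coordinatewise and is implied by uniform convergence, so only $X_4/n$ needs attention. By [Ja, Definition 2.1], it suffices to find, for each $\theta>0$, càdlàg functions $p_N$ and $p$ of bounded variation such that:

* $p_N$ and $p$ are uniformly within $\theta$ of $X_4/n$ and $V$ respectively, for all large $N$;
* $dp_N\to dp$ weakly on $[0,T]$, where the initial value counts as an atom at $0$.

Choose a Lipschitz function $\psi$ with $\|\psi-\phi\|_\infty\le\theta/2$, and let $p_N=\psi(w+H)$ and $p=\psi(w+J)$. The first condition follows from (8). The functions $p_N$ and their variations are bounded uniformly in $N$. By (9), $p_N\to p$ almost everywhere and at $T$. So for $f\in C^1$,
$$\int_{[0,T]}f\,dp_N=f(T)p_N(T)-\int_0^Tf'(t)p_N(t)\,dt\to\int_{[0,T]}f\,dp .$$
The bound on the variations extends this to all continuous $f$. ∎

**Remark.** In the auxiliary process of [LR, Section 7], reaction 0 creates $S_3$ directly and $X_1\equiv0$. The proof applies to it unchanged, with the estimates on $x_1$ omitted. It therefore also proves Theorems 24 and 26 of [LR] for that process.
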